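# Poupard's statistics on arbitrary increasing trees: a product formula, rigidity, and a limit law for promotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han determined the joint distribution of two statistics, eoc and pom, on strict binary increasing trees by means of a system of partial difference equations. We determine this distribution in closed form for arbitrary degree weights. We then find exactly how far their method extends: a difference equation with constant coefficients, of any order, exists only for one three-parameter family of weights. We also complete the case of secant trees, which Foata and Han left open. Finally, we show that the values of pom along a promotion orbit are asymptotically independent, with an explicit law.

## 1. Introduction

An *increasing tree* on $\{1,\dots,N\}$ is an unordered tree rooted at $1$ whose labels increase away from the root. Its *minimal chain* starts at the root and moves to the smallest child until it reaches a leaf. The label of this leaf is $\operatorname{eoc}(t)$. The parent of $N$ is $\operatorname{pom}(t)$.

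Fix weights $w_0=1,w_1,w_2,\dots$. A vertex with $d$ children has weight $w_d$, and the weight of a tree is the product over its vertices. Let $f_N(m,k)$ be the total weight of the trees on $\{1,\dots,N\}$ with $\operatorname{eoc}=m$ and $\operatorname{pom}=k$. The exponential generating function $Y$ of all trees satisfies [BFS]
$$Y'=\phi(Y),\qquad Y(0)=0,\qquad \phi(u)=\sum_{d\ge0}w_d\frac{u^d}{d!}.$$

### Previous results

Poupard [Po] studied strict binary trees, $\phi=1+u^2/2$. She showed that eoc and $\operatorname{pom}+1$ have the same distribution, and that it satisfies a second-order difference equation. Kuznetsov, Pak and Postnikov [KPP] proved such an equidistribution bijectively for general classes of trees.

For the joint distribution the following was known.

* Foata and Han [FH1] treated strict binary trees. Their Tree Calculus gives four partial difference equations, one generating function for $m<k$, another for $m>k$, and the symmetry $f_N(m,k)=f_N(N-k,N-m)$.
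* Fu [Fu] recently proved this symmetry bijectively.
* For secant trees, Foata and Han [FH2] determined the triangle $m<k$. For $m>k$ they obtained only the border entries, and noted that they had no algorithm for the others.

### New results

For $i,j,l\ge0$ and $N=i+j+l+4$, put
$$g^+(i,j,l)=f_N(l+2,\;l+j+3),\qquad g^-(i,j,l)=f_N(l+j+3,\;l+2).$$
These arrays list the triangles $2\le m<k<N$ and $2\le k<m<N$. Let
$$G^\pm(x,y,z)=\sum_{i,j,l} g^\pm(i,j,l)\frac{x^iy^jz^l}{i!\,j!\,l!}.$$
For $N\ge3$, the only other entries that can be nonzero are recorded by
$$G^{\rm col}=\sum_{i,j} f_{i+j+3}(j+2,1)\frac{x^iy^j}{i!\,j!},\qquad
G^{\rm row}=\sum_{i,j} f_{i+j+3}(i+j+3,j+2)\frac{x^iy^j}{i!\,j!}.$$

**Theorem A (product formula).** *For arbitrary weights, put $a=-(1/Y')'$ and*
$$\mathcal J(p,e,T)=a(p)\,\bigl[a'(e)\,Y'(T)+a(e)\,Y''(T)\bigr].$$
*Then*
$$G^+=\mathcal J(x,\;x+y,\;x+y+z),\qquad G^-=\mathcal J(x+y,\;x,\;x+y+z),$$
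$$G^{\rm col}=a'(x)+a(x)\frac{Y''(x+y)}{Y'(x+y)},\qquad G^{\rm row}=w_1\,a(x)\,Y'(x+y).$$

The weights may be indeterminates, so the theorem also records the number of vertices of each degree. Both triangles come from one function, in which the two statistics separate. For strict binary trees,
$$\mathcal J=\frac{\sin(\sqrt2\,p)}{\sqrt2}\cdot\frac{\cos\bigl((T-2e)/\sqrt2\bigr)}{\cos^3(T/\sqrt2)},$$
which combines the two generating functions of [FH1], each differentiated once.

A *linear recurrence* for an array $g$ is a relation $\sum_\alpha c_\alpha\, g(\mathbf n+\alpha)=0$ valid for all $\mathbf n\in\mathbb N^3$. Here $\alpha$ runs over a finite subset of $\mathbb N^3$, and the $c_\alpha$ are not all zero. We write $\Delta_m,\Delta_k$ for forward differences.

**Theorem B (rigidity).** *Let the weights be nonnegative, with $w_d>0$ for some $d\ge2$. The following are equivalent.*

1. *At least one of $g^+,g^-$ satisfies a linear recurrence with constant coefficients.*
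2. *$Y$ has a radius of convergence $\rho\in(0,\infty)$, and $Y'$ continues meromorphically to a neighbourhood of $\rho$.*
3. *There is $\kappa\ge0$ such that $w_{d+2}=\kappa w_d$ for all $d\ge1$.*
4. *For some constant $c$, the four Foata–Han equations hold:*
$$\Delta_k^2f_{N+2}(m,k)=\Delta_m^2f_{N+2}(m,k+2)=c\,f_N(m,k)\qquad(2\le m<k<N),$$
$$\Delta_m^2f_{N+2}(m,k)=\Delta_k^2f_{N+2}(m+2,k)=c\,f_N(m,k)\qquad(2\le k<m<N).$$

*In this case $c=w_1^2-2w_2+\kappa$.*

*Moreover, suppose $\phi$ is a polynomial of degree $D\ge3$. Then $g^+$ or $g^-$ satisfies a linear recurrence with coefficients polynomial in $\mathbf n$ if and only if $\phi=(1+\gamma u)^D$ for some $\gamma$.*

The family in (3) contains the following classical examples.

| Trees | $(w_1,w_2,\kappa)$ | $c$ |
|---|---|---|
| strict binary | $(0,1,0)$ | $-2$ |
| at most two children (André trees) | $(1,1,0)$ | $-1$ |
| even numbers of children | $(0,1,1)$ | $-1$ |
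| all increasing trees | $(1,1,1)$ | $0$ |
| plane binary, weight $q$ per left child | $(1+q,2q,0)$ | $(1-q)^2$ |

A *secant tree* is a plane increasing tree of even size in which every vertex has zero or two children, except the rightmost vertex, which has only a left child. Theorem A does not cover these trees, but we use the same notation for their counts. Put $\Lambda(s)=\log(\sec s+\tan s)$.

**Theorem C (secant trees).** *For secant trees, with $(p,e,T)=(x+y,\,x,\,x+y+z)$,*
$$G^-=\frac{\cos(T-2p)\cos(T-2e)+\sin2p\,\sin(2T-2e)}{\cos^3T}+\frac{R(p,e)}{\cos T},$$
*where*
$$R=2\cos(2p-2e)-\cos2e-2\sin p\sin e+\sin p\,\cos2e\,\bigl(\Lambda(p)-\Lambda(e)\bigr).$$
*For $2\le k<m<N$,*
$$\Delta_m^2\Delta_k^2f_{N+4}(m+2,k)+\Delta_m^2f_{N+2}(m,k)+4\Delta_k^2f_{N+2}(m+2,k)+4f_N(m,k)=0. \tag{1}$$
*Every constant-coefficient recurrence for $g^-$ is a linear combination of shifts of (1).*

In particular, no second-order equations of Foata–Han type exist for the missing triangle.

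*Promotion* (see [St]) is the following bijection $\operatorname{pr}$. Erase the label $1$, move each label on the minimal chain one step towards the root, put $N+1$ on the vacated leaf, and subtract $1$ from all labels. It preserves weights, and
$$\operatorname{eoc}(t)=\operatorname{pom}(\operatorname{pr}t)+1.$$
So the two statistics are essentially consecutive terms of one stationary sequence.

Let the weights be nonnegative, let $\delta=\gcd\{d\ge1:w_d>0\}$, and write $Y=\sum c_Ns^N$. All limits are taken along $N\equiv1\pmod\delta$. We assume
$$c_{N-\delta}/c_N\to\rho^\delta\ \text{ with }0<\rho<\infty,\qquad Y'(s)\to\infty\ \text{ as }s\uparrow\rho. \tag{H}$$
This holds for every polynomial $\phi$ of degree $D\ge2$, because then $c_N\sim \text{const}\cdot\rho^{-N}N^{1/(D-1)-1}$ [BFS]. It also holds for $\phi=e^u$, $\cosh u$ and $1/(1-u)$, where $Y'=1/(1-s)$, $\sec s$ and $(1-2s)^{-1/2}$.

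**Theorem D (limit law).** *Assume (H). Choose a tree $t$ of size $N$ with probability proportional to its weight. For each fixed $r$, the variables*
$$\rho\Bigl(1-\frac{\operatorname{pom}(\operatorname{pr}^jt)}{N}\Bigr),\qquad 0\le j<r,$$
*converge jointly in distribution to independent variables $S_j$ with $\mathbb P(S_j>s)=1/Y'(s)$ for $0\le s<\rho$.*

For strict binary trees, for example, $\operatorname{eoc}/N$ and $\operatorname{pom}/N$ become independent, each with density $\frac\pi2\sin\pi x$. Theorem D is a counterpart for trees of the Bernoulli property of jeu de taquin on Plancherel tableaux, due to Romik and Śniady [RS].

## 2. A linear system for the two statistics

We allow vertices of finitely many types, in the spirit of [LV]. A vertex of type $i$ with $d_j$ children of type $j$ has weight $w_i(\mathbf d)$. Put
$$\Phi_i(\mathbf u)=\sum_{\mathbf d} w_i(\mathbf d)\,\mathbf u^{\mathbf d}/\mathbf d!,\qquad b=\Phi(0).$$
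Generating functions are now column vectors indexed by the type of the root, and $Y'=\Phi(Y)$. We write $\Phi'$ for the Jacobian matrix and $\Phi''[\cdot,\cdot]$ for the second derivative.

Replace labels by real *times* that decrease as the labels increase. Some distinguished vertices are pinned at prescribed times, and the other times range over $(0,s)$. The pinned times cut $(0,s)$ into intervals of lengths $x_0,x_1,\dots$. A labelled tree with $n_i$ unpinned vertices in the $i$-th interval corresponds to a set of timed trees of volume $\prod x_i^{n_i}/n_i!$.

The *mass* of a class of timed trees is the integral of the weight. It is therefore the exponential generating function of the class in the $x_i$. Trees of each size contribute a homogeneous polynomial, so identities between masses are identities of formal power series.

The usual product rule applies. If the subtrees at a vertex are drawn from a class of mass $U$, the vertex and its subtrees contribute $\Phi(U)$. With one or two additional distinguished subtrees, of masses $\xi$ and $\eta$, they contribute $\Phi'(U)\xi$ or $\Phi''(U)[\xi,\eta]$.

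Let $*$ denote a leaf pinned at time $0$; it represents the label $N$. Define the masses of the following five classes.

* $P(s)$: all times are at most $s$, and the parent of $*$ has time $p$.
* $Z(s)$: the root has time $s$, the minimal chain ends at time $e<s$, and there is no $*$.
* $C(s)$: as for $Z$, but the root has the additional child $*$.
* $J(s)$: the root has time $s$, the minimal chain ends at time $e\in(0,s)$, and the parent of $*$ has time $p<s$.
* $K(s)$: the root has time $s$, the minimal chain ends at $*$, and the parent of $*$ has time $p<s$.

By construction, $G^+$ and $G^-$ are $J(x+y+z)$ at $(p,e)=(x,x+y)$ and $(p,e)=(x+y,x)$, respectively. Also $G^{\rm col}=C(x+y)$ at $e=x$, and $G^{\rm row}=K(x+y)$ at $p=x$.

**Lemma.** *These series are determined by*
$$\begin{aligned}
P'&=\Phi'(Y)P, & P(p)&=\Phi'(Y(p))\,b,\\
Z'&=\Phi'(Y)Z, & Z(e)&=\Phi'(Y(e))\,b,\\
K'&=\Phi'(Y)K, & K(p)&=\Phi'(Y(p))\,\Phi'(0)\,b,\\
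C'&=\Phi''(Y)[b,Z], & C(e)&=\Phi''(Y(e))[b,b],
\end{aligned}$$
*together with*
$$J'=\Phi'(Y)J+\Phi''(Y)[P,Z],\qquad
\begin{cases}J(e)=\Phi''(Y(e))[P(e),b]&\text{if }p<e,\\[2pt] J(p)=\Phi'(Y(p))\,C(p)&\text{if }p>e.\end{cases} \tag{2}$$

*Proof.* For $P$, the root is either the parent of $*$, or an unpinned vertex of time $\tau\in(p,s)$ with one subtree containing $*$. Hence
$$P(s)=\Phi'(Y(p))b+\int_p^s\Phi'(Y(\tau))P(\tau)\,d\tau.$$

For the other series, let $v$ be the child of the root with the largest time, and call this time $\tau$. The minimal chain continues through $v$. The other subtrees of the root have all their times below $\tau$.

For $Z$, either $v$ is the leaf of time $e$, which contributes $\Phi'(Y(e))b$, or $\tau>e$, which contributes $\Phi'(Y(\tau))Z(\tau)\,d\tau$. The argument for $C$ is the same, with the extra distinguished child $*$. The argument for $K$ is also the same, except that the initial term has $*$ as the only child of $v$.

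For $J$ we have $\tau\ge\max(p,e)$, and there are three cases.

* If $\tau>\max(p,e)$, then $*$ lies in the subtree of $v$ or in another subtree. These alternatives give the two terms of $J'$.
* If $\tau=e>p$, then $v$ is the leaf that ends the chain, and $*$ lies in another subtree.
* If $\tau=p>e$, then $v$ is the parent of $*$, and its subtree has mass $C(p)$.

The last two cases give the initial values in (2). ∎

## 3. Proof of Theorem A

Take a single type, so that $b=1$. Put
$$\psi=\phi'(Y)=Y''/Y'=aY'.$$
Since $Y'$ solves $X'=\psi X$, the Lemma gives
$$P=a(p)Y',\qquad Z=a(e)Y',\qquad K=w_1a(p)Y'.$$
Next, $\psi'=\phi''(Y)Y'$, so $\phi''(Y)=a'+a\psi$. Therefore
$$C(s)=\phi''(Y(e))+a(e)\bigl(\psi(s)-\psi(e)\bigr)=a'(e)+a(e)\psi(s).$$

We claim that $J=PC$ for both orders of $p$ and $e$. Indeed,
$$(PC)'=\phi'(Y)\,PC+\phi''(Y)\,PZ,$$
$$(PC)(e)=\phi''(Y(e))\,P(e),\qquad (PC)(p)=\phi'(Y(p))\,C(p).$$
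Thus $PC$ satisfies the equation and both initial conditions in (2). Finally $P(T)C(T)=\mathcal J(p,e,T)$. ∎

**A bijection behind $J=PC$.** The factorization can also be seen through a shift along the path to $N$. Fu [Fu] uses this shift recursively for strict binary trees.

Let $1=v_0<\dots<v_r=N$ be the path to $N$, and let $F_i$ be the forest hanging off it at $v_i$. Let $j$ be the least index for which $F_j$ contains a label smaller than $v_{j+1}$. If there is none, put $j=r-1$; then $F_j$ is empty.

Form a tree $B$ by attaching $F_j$ and a copy of $N$ to the root $1$. Form a tree $A$ on the path $v_1,\dots,v_r$ by attaching the remaining forests, in their original order, to $v_1,\dots,v_{r-1}$. Both trees are increasing, and their weights multiply to the weight of $t$. We have $\operatorname{eoc}(B)=\operatorname{eoc}(t)$, and $\operatorname{pom}(A)=\operatorname{pom}(t)$ when $r\ge2$. To invert the map, recover $j$ from $v_j<\min F_j<v_{j+1}$, or take $j=r-1$ if that forest is empty.

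## 4. Proof of Theorem B

On exponential generating functions, the shift $i\mapsto i+1$ acts as $\partial_x$, and multiplication by $i$ acts as $x\partial_x$. A recurrence therefore amounts to a nonzero differential operator that annihilates $G^\pm$, with constant or polynomial coefficients accordingly. Both classes of operators are preserved by linear changes of variables, and neither has zero divisors.

By Theorem A,
$$\mathcal J=(\partial_e+\partial_T)\bigl[a(p)\,a(e)\,Y'(T)\bigr].$$
Suppose that neither $a$ nor $Y'$ satisfies a nonzero homogeneous linear ODE of the given class. Products of linearly independent functions of separate variables are linearly independent. So no nonzero operator of that class annihilates $a(p)a(e)Y'(T)$, and hence none annihilates $\mathcal J$. This proves:

> **(∗)** If $g^+$ or $g^-$ satisfies a recurrence with constant (respectively polynomial) coefficients, then $a$ or $Y'$ satisfies a nonzero homogeneous linear ODE with constant (respectively polynomial) coefficients.

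The radius of convergence $\rho$ of $Y$ is finite. Indeed, $Y'\ge1+w_dY^d/d!$ on $[0,\rho)$, for some $d\ge2$ with $w_d>0$.

**(1) ⇒ (2).** By (∗), either $a$ or $Y'$ is entire. Since $\rho<\infty$, it is $a$. Then $Y'=1/(1-\int_0^sa)$ is meromorphic in $\mathbb C$ and holomorphic at $0$.

**(2) ⇒ (3).** By Pringsheim's theorem, $\rho$ is a singular point of $Y'$. It is therefore a pole, of some order $\mu\ge1$. It follows that $Y$ maps $[0,\rho)$ onto $[0,\infty)$ with positive derivative. The function $Y'\circ Y^{-1}$ is then analytic along $[0,\infty)$, and its Taylor series at $0$ is $\phi$. By Pringsheim's theorem again, $\phi$ is entire. Its coefficients are nonnegative, so
$$|\phi(u)|\le\phi(|u|). \tag{3}$$

If $\mu\ge2$, then $\phi(u)=O(u^{\mu/(\mu-1)})=O(u^2)$ as $u\to+\infty$. By (3) and Liouville's theorem, $\phi$ has degree at most two. This is condition (3) of the theorem with $\kappa=0$.

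If $\mu=1$, then $Y(s)=-\lambda^{-1}\log(\rho-s)+h(s)$, with $\lambda>0$ and $h$ holomorphic at $\rho$. So $v=e^{-\lambda Y(s)}$ is a local coordinate at $\rho$. Expanding $Y'$ in this coordinate gives
$$\phi(u)=\sum_{j\ge-1}\gamma_je^{-j\lambda u}$$
for large real $u$, and hence in a right half-plane.

Thus $\phi$ has period $2\pi i/\lambda$, and $\phi(u)=F(e^{-\lambda u})$ with $F$ holomorphic on $\mathbb C\setminus\{0\}$. Also $\phi(u)=O(e^{\lambda u})$ as $u\to+\infty$. Applying (3) with $|\operatorname{Im}u|\le\pi/\lambda$ and $\operatorname{Re}u\to-\infty$, we get $F(v)=O(|v|)$ as $v\to\infty$. Hence $\gamma_j=0$ for $j\ge2$, and $\phi'''=\lambda^2\phi'$. This is the required condition with $\kappa=\lambda^2$.

**(3) ⇒ (4).** The hypothesis says that $\phi'''=\kappa\phi'$. Then $\kappa\phi^2-2\phi\phi''+\phi'^2$ has derivative zero, so it equals $c=\kappa-2w_2+w_1^2$. Evaluating $\phi$ and its derivatives at $Y$, we have $a=\phi'/\phi$ and
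$$a''=\phi\phi'''-2\phi'\phi''+\phi'^3/\phi=c\,a.$$
Therefore $\partial_p^2\mathcal J=\partial_e^2\mathcal J=c\mathcal J$. In the variables $x,y,z$ this reads
$$(\partial_x-\partial_y)^2G^\pm=(\partial_y-\partial_z)^2G^\pm=c\,G^\pm.$$
Comparing coefficients gives the four equations.

**(4) ⇒ (1)** is immediate.

**Polynomial coefficients.** Let $\phi$ have degree $D\ge3$. If $\phi=(1+\gamma u)^D$, then
$$a(p)=D\gamma\bigl(1-(D-1)\gamma p\bigr)^{1/(D-1)}.$$
The first-order equation for $a$ also annihilates $\mathcal J$, and this gives a recurrence.

Now suppose that $\phi$ has $\nu\ge2$ distinct zeros. Then $1/\phi$ has a nonzero residue. Otherwise its primitive vanishing at infinity would be a rational function of degree $D-\nu$ with a zero of order $D-1$, which is impossible.

So $Y^{-1}(u)=\int_0^u dv/\phi(v)$ has a nonzero period $\omega$. Consequently $Y(s-j\omega)$ is an analytic continuation of $Y(s)$ for every integer $j$.

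As $s\uparrow\rho$ we have $1/Y'(s)\sim\text{const}\cdot(\rho-s)^{D/(D-1)}$, and the exponent is not an integer. Hence continuations of both $a$ and $Y'$ are singular at every point $\rho+j\omega$. A solution of a linear ODE with polynomial coefficients has only finitely many singular points. By (∗), there is no recurrence. ∎

## 5. Proof of Theorem C

Give type 2 to the vertices on the rightmost branch of a secant tree, and type 1 to all others. A vertex of type 1 is a leaf or has two children of type 1, in either order. A vertex of type 2 has one child of type 1 and at most one child of type 2. Hence
$$\Phi=\bigl(1+u_1^2,\;u_1(1+u_2)\bigr),\qquad Y=(\tan s,\;\sec s-1),\qquad b=(1,0),$$
$$\Phi'(Y)=\begin{pmatrix}2\tan s&0\\ \sec s&\tan s\end{pmatrix},\qquad
\Phi''[\xi,\eta]=(2\xi_1\eta_1,\;\xi_1\eta_2+\xi_2\eta_1).$$

Put $h_p(s)=\cos2p+\sin2p\tan s=\cos(s-2p)/\cos s$. Then $h_p(p)=1$ and $h_p'(p)=2\tan p$. Substitution in the Lemma verifies that
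$$P=(h_p',\,h_p\sec s),\quad Z=(h_e',\,h_e\sec s),\quad K=(0,\,\sin p\sec s),$$
$$C=(2h_e,\,I),\qquad J_1=2h_p'h_e,$$
where
$$I(s)=\int_e^s h_e(\tau)\sec\tau\,d\tau=\cos2e\,\bigl(\Lambda(s)-\Lambda(e)\bigr)+\sin2e\sec s-2\sin e.$$
The second components of $C$ and $K$ give the first column and the last row.

The second component of (2) becomes
$$(J_2\cos s)'=3h_p'h_e+h_ph_e'.$$
A primitive of the right side is
$$H(s)=h_p(s)h_e(s)+\sin2p\,\sin(2s-2e)\sec^2s.$$

For $p<e$, the initial value is $J_2(e)\cos e=h_p(e)=H(e)$. So $J_2=H\sec s$, which is the formula of [FH2] for the upper triangle.

For $p>e$, the initial value is $J_2(p)\cos p=2h_e(p)+I(p)\sin p$. So $J_2=(H+R)\sec s$, where
$$R=h_e(p)-2\tan p\,\sin(2p-2e)+I(p)\sin p.$$
This is the stated expression for $R$, because
$$h_e(p)+\sin2e\tan p-2\tan p\,\sin(2p-2e)=2\cos(2p-2e)-\cos2e.$$

Each term of $G^-$ is annihilated by $\partial_e^2+4$ or by $\partial_p^2+1$. Thus
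$$(\partial_e^2+4)(\partial_p^2+1)\,G^-=0.$$
Since $\partial_e=\partial_x-\partial_y$ and $\partial_p=\partial_y-\partial_z$, this is (1).

Finally, let $Q=\sum_jQ_j(\partial_e,\partial_T)\,\partial_p^j$ be a constant-coefficient operator that annihilates $G^-$. Modulo entire functions of $p$,
$$G^-\equiv\sin p\,\Lambda(p)\cdot\cos2e\,\sec T.$$
The successive derivatives of $\sin p\,\Lambda(p)$ blow up at distinct rates as $p\uparrow\pi/2$. Hence every $Q_j$ annihilates $\cos2e\sec T$. The derivatives of $\sec T$ are linearly independent, so $\partial_e^2+4$ divides $Q$. The same argument at $e=\pi/2$ shows that $\partial_p^2+1$ divides $Q$. ∎

As a check, take $(N,m,k)=(6,3,2)$ in the tables of [FH2]. The four terms of (1) are $46,-6,-48,8$.

## 6. Proof of Theorem D

The series $\psi=\phi'(Y)$ has nonnegative coefficients, bounded by those of $Y''$. It therefore converges for $|s|<\rho$, and $Y'=\exp\int_0^s\psi$ has no zero in this disc. So $a=\psi/Y'$ is holomorphic in the disc and nonnegative on $[0,\rho)$. By (H), $\int_0^\rho a=1$.

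Let $k_i$ be the parent of $N+1-i$. Call a tree *$r$-good* if $k_1,\dots,k_r$ are distinct, all are at most $N-r$, and none is an ancestor of another. We first find the limit law of these parents, and then relate them to promotion.

**Step 1: an exact formula.** Permuting the $r$ largest labels preserves goodness and weight, so we may assume $k_1>\dots>k_r$. Pin these vertices at times $p_1<\dots<p_r$, each carrying its extra leaf.

Take commuting variables $\epsilon_i$ with $\epsilon_i^2=0$. Let $\widetilde Y(s)$ be the mass of the trees with times at most $s$ that contain any subset of the pinned vertices, none an ancestor of another. The $i$-th pinned vertex receives the additional weight $\epsilon_i$.

Decomposing at the root shows that $\widetilde Y'=\phi(\widetilde Y)$ between pinned times, and that $\widetilde Y$ jumps by $\epsilon_i\psi(p_i)$ at $p_i$. Hence $\widetilde Y(s)=Y(s+\theta_i)$ on the interval after $p_i$, where $\theta_0=0$ and the nilpotent shifts $\theta_i$ are defined by
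$$Y(p_i+\theta_i)=Y(p_i+\theta_{i-1})+\epsilon_i\psi(p_i).$$
The Taylor expansions here are finite, and $Y'(p_i)\neq0$. So the coefficients of $\theta_r$ are holomorphic in the polydisc $|p_i|<\rho$, and its linear part is $\sum\epsilon_ia(p_i)$.

Extracting the coefficient of $\epsilon_1\cdots\epsilon_r$ gives the generating function of good trees:
$$V=\sum_{h=1}^rB_h(p_1,\dots,p_r)\,Y^{(h)}(T),\qquad B_r=\prod_{i=1}^ra(p_i), \tag{4}$$
with every $B_h$ holomorphic in that polydisc.

**Step 2: a local limit.** Put $p_i=x_0+\dots+x_{i-1}$ and $T=x_0+\dots+x_r$. The gap sizes are
$$n_0=N-r-k_1,\qquad n_i=k_i-k_{i+1}-1\ \ (0<i<r),\qquad n_r=k_r-1,$$
with sum $n=N-2r$. The probability that $t$ is good with these parents is
$$\partial_{x_0}^{n_0}\cdots\partial_{x_r}^{n_r}V(0)\big/(N!\,c_N).$$

Write $B_h=\sum_\alpha\beta_\alpha x^\alpha$, a series in $x_0,\dots,x_{r-1}$, and let $(n)_j$ denote the falling factorial. By Leibniz's rule, the $h$-th term of (4) contributes
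$$\frac1{(N)_{2r-h}}\sum_{\alpha:\ \alpha_i\le n_i}\beta_\alpha\,\frac{\prod_{i<r}(n_i)_{\alpha_i}}{(n+h)_{|\alpha|}}\cdot\frac{c_{N-2r+h-|\alpha|}}{c_N}. \tag{5}$$

Let $n_i/N\to\xi_i$, with $\xi_r>0$. Choose $\rho_1<\rho<\rho_2$ such that $(1-\xi_r)\rho_2<\rho_1$. By (H), $c_{N-L}/c_N=O(\rho_2^L)$, uniformly in $L\ge0$ and in large $N$.

By Cauchy's estimates, $B_h$ is majorized coefficientwise by a constant times $\bigl(1-(x_0+\dots+x_{r-1})/\rho_1\bigr)^{-r}$. Vandermonde's identity then gives
$$\sum_{|\alpha|=\ell}|\beta_\alpha|\prod_{i<r}(n_i)_{\alpha_i}=O\bigl((\ell+1)^{r}\rho_1^{-\ell}\,(n-n_r)_\ell\bigr).$$
Also $(n-n_r)_\ell/(n+h)_\ell\le(1-n_r/n)^\ell$. The terms with $|\alpha|=\ell$ in (5) therefore have a total that decays geometrically in $\ell$, uniformly for large $N$. So dominated convergence applies.

For $h<r$, expression (5) is $O(N^{-r-1})$. Now take $h=r$. Since $1/Y'$ is a series in $s^\delta$, we have $\beta_\alpha=0$ unless $\delta$ divides $r+|\alpha|$. For the remaining $\alpha$, the last quotient in (5) tends to $\rho^{r+|\alpha|}$. Consequently
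$$N^r\,\mathbb P(t\text{ is good with parents }k_1,\dots,k_r)\longrightarrow\prod_{i=1}^r\rho\,a(s_i),\qquad s_i=\lim\rho\,(1-k_i/N).$$

As a function of the limits of the $k_i/N$, the right side is a probability density on $[0,1]^r$. By Fatou's lemma, $t$ is $r$-good with probability tending to $1$. By Scheffé's lemma, the variables $\rho(1-k_i/N)$ converge to independent variables with density $a$. Their tail function is $\int_s^\rho a=1/Y'(s)$.

**Step 3: promotion.** The inverse of promotion erases $N$ and moves each label on the path to that leaf one step away from the root. It then labels the root $0$ and adds $1$ to all labels.

In an $r$-good tree, this path avoids $k_2,\dots,k_r$ and the leaves $N-1,\dots,N-r+1$. Hence $\operatorname{pr}^{-1}t$ is $(r-1)$-good, with parents $k_2+1,\dots,k_r+1$. By induction,
$$\operatorname{pom}(\operatorname{pr}^{-j}t)=k_{j+1}+j\qquad(0\le j<r).$$
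Promotion preserves the law of $t$, so the theorem follows from Step 2. ∎
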